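\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{slashed}

\newcommand{\nit}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sect}[1]{\vspace{2ex}\nit{\bf #1}\nopagebreak\vspace{1ex}\nopagebreak}

\begin{document}

\begin{center}
{\bf \large The minimal cross section for equal-sign {\boldmath$W$}-production \\ ~ \\
by Majorana neutrino exchange}
\vspace{3ex}

Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\nit
{\small {\bf Abstract} \\
Heavy neutrinos can cancel the contribution of light Majorana neutrinos to neutrinoless double-$\beta$
decay completely. It is shown that this cannot happen in the scattering of equal-sign leptons into
$W$-pairs. For any number of neutrinos heavier than a scale $\Lambda$, with arbitrary phases, and with any
doubly charged scalar included, the tree-level cross section obeys an explicit lower bound. The bound is
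positive at all energies above threshold if the light mass matrix element $m_{ij}$ is non-zero. At high
energy it is optimal, which determines the smallest possible cross section in closed form. For
$\sqrt{s} = 10$ TeV, $\Lambda = 1$ TeV, perturbative couplings and $|m_{ij}| \geq 1$ meV the minimum equals
$G_F^2 |m_{ij}|^2/2\pi$ to within one percent.}
\vspace{1ex}

\sect{1.\ Majorana masses and their cancellation}

\nit
Oscillation experiments establish that neutrinos are massive, but do not tell whether their masses violate
lepton number \cite{pdg}. The standard test is neutrinoless double-$\beta$ decay. However, models which
generate Majorana masses usually contain heavy particles contributing to the same decay, and the sum of all
contributions can vanish \cite{pascoli,hiding}. Thus a Majorana mass does not guarantee a decay rate. The
question addressed here is whether it guarantees a rate for the inverse process
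$\ell_i^- \ell_j^- \rightarrow W^-W^-$ \cite{rizzo,london}.

Van Holten \cite{holten} recently computed this cross section for light neutrinos, and found it to grow as
$s^2$. As explained in section 2, the growth is due to an incomplete amplitude. The full tree-level angular
distribution is known \cite{gluza,belanger,rodejohann,asaka}. Its longitudinal part gives a constant cross
section $G_F^2|m_{ij}|^2/4\pi$ for light neutrinos, and tends to zero at high energy when the heavy states of
the see-saw mechanism are included \cite{belanger,rodejohann}. The work closest to the present one is that of
Asaka and Tsuyuki \cite{asaka}. They noticed that very small momentum transfers triple the light-neutrino
result, worked out the model with a single heavy neutrino, and determined how {\em large} the cross section
can be made by tuning several of them. Recent studies for muon colliders \cite{delima,kitano} are also
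concerned with large signals.

In this paper I determine how {\em small} the cross section can be made. Write $m = m_{ij}$, and let $M$ be
the $W$-mass. Let the heavy neutrinos have masses of at least $\Lambda$, and let the moduli of their
contributions to the mass matrix element add up to at most $D$. Then the smallest cross section at high
energy is
\be
\sigma_{min} \simeq \sigma_*\, \Phi(b), \qquad \sigma_* = \frac{G_F^2 |m|^2}{2\pi}, \qquad
b = \frac{2M^2}{\pi \Lambda \sqrt{s}}\, \ln \frac{D}{|m|},
\label{main}
\ee
where in terms of modified Bessel functions
\be
\Phi(b) = 2 \int_b^{\infty} d\xi\, \xi K_0^2(\xi) = b^2 \left[ K_1^2(b) - K_0^2(b) \right], \qquad \Phi(0) = 1.
\label{Phi}
\ee
A lower bound valid at every energy, eq.\,(\ref{bound}), is derived in section 3. In section 4 it is shown to
be saturated at high energy, which gives (\ref{main}) its precise meaning. To my knowledge no lower bound
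covering arbitrary heavy spectra has been given before. The underlying ideas come from hadron physics: the
lightest exchange controls peripheral scattering \cite{chew}, the range of heavier exchanges grows only as the
logarithm of their strength \cite{froissart}, and this is best exploited by a conformal mapping of the cut
plane \cite{cutkosky}.

\sect{2.\ Couplings, amplitudes and cross section}

\nit
The charged-current interaction of Majorana mass eigenstates $N_k$, with masses $\mu_k$, is
\[
{\cal L} = \frac{g_2}{\sqrt{2}}\, \sum_{i,k} \bar{\ell}_i\, \slashed{W}^- P_L\, U_{ik} N_k + \mbox{h.c.},
\]
where the rows of $U$ belong to a unitary matrix of arbitrary size. All calculations are at tree level, with
massless charged leptons and metric $(+,-,-,-)$. For a given initial state define
\be
a_k = \mu_k U_{ik} U_{jk}, \qquad m = \sum_{light} a_k,
\ee
and suppose $m \neq 0$. The only assumptions on the other neutrinos are
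\be
\mu_k \geq \Lambda, \qquad \sum_{heavy} |a_k| \leq D.
\label{class}
\ee
The second condition is mild. By the Cauchy--Schwarz inequality the sum is at most
$(\sum_k \mu_k^2 |U_{ik}|^2)^{1/2}$, which is the length of row $i$ of the full neutrino mass matrix. The
entries of this row break electroweak symmetry. For singlet neutrinos with Yukawa couplings
$\sum_I |y_{iI}|^2 \leq 4\pi$ its length is at most $\sqrt{4\pi} \times 174$ GeV, so that one may take
$D = 1$ TeV.

In the CM frame let $z = \cos\theta$, $\beta = \sqrt{1 - 4M^2/s}$ and $\gamma = \sqrt{s}/2M$. In terms of the
relative rapidity $\eta$ of the $W$-bosons,
\be
\cosh \eta = \frac{s}{2M^2} - 1, \qquad
x \equiv - \frac{t}{M^2} = \cosh \eta - z \sinh \eta, \qquad
y \equiv - \frac{u}{M^2} = \cosh \eta + z \sinh \eta.
\ee
The neutrino propagators combine into\footnote{As usual the light masses are dropped from the denominators.
If they are at most $\mu$, this changes $f$ by at most $\mu^3 s/(M^4 x)$. For $\mu \leq 1$ eV,
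$|m| \geq 1$ meV and $\sqrt{s} \leq 10$ TeV that is less than $10^{-14}\, |m|/x$. All high-energy limits below
refer to the function (\ref{f}), and so apply to $\sqrt{s} \ll M^2/\mu$.}
\be
f(x) = \frac{m}{x} + \sum_{heavy} \frac{a_k}{x + \mu_k^2/M^2},
\label{f}
\ee
and up to a phase the amplitude is
\be
{\cal M} = \frac{g_2^2}{2M^2}\; \overline{u^c}(p_2) \left[ f(x)\, \slashed{e}_2 \slashed{e}_1
 + f(y)\, \slashed{e}_1 \slashed{e}_2 + \tau\, e_1 \cdot e_2 \right] P_L\, u(p_1).
\label{amp}
\ee
The last term represents $s$-channel exchange of doubly charged scalars. The complex number $\tau$ is left
completely free. The infimum of the total cross section over $\tau$ and over all finite sets of heavy
neutrinos satisfying (\ref{class}) is what is meant by $\sigma_{min}$.

Both leptons must be left-handed, so they have zero total spin along the direction $\bf n$ of ${\bf p}_1$. The
spinor product then reduces to the expectation value of
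$(e_2^0 - {\bf e}_2 \cdot \boldsymbol{\sigma})(e_1^0 + {\bf e}_1 \cdot \boldsymbol{\sigma})$ in a state with
$\langle \boldsymbol{\sigma} \rangle = - {\bf n}$:
\[
\overline{u^c}\, \slashed{e}_2 \slashed{e}_1 P_L u = \sqrt{s} \left[ e_1 \cdot e_2 + {\bf n} \cdot
 \left( e_1^0\, {\bf e}_2 - e_2^0\, {\bf e}_1 - i\, {\bf e}_1 \times {\bf e}_2 \right) \right].
\]
Take the $W$-momenta along the 3-axis and ${\bf n} = (\sin\theta, 0, \cos\theta)$. The polarizations are the
unit vectors along the 1- and 2-axes, and the longitudinal vectors $\gamma(\beta,0,0,\pm 1)$, labelled 0. With
$f_{\pm} = f(x) \pm f(y)$ the amplitudes in units of $g_2^2 \sqrt{s}/2M^2$ are
\[
\begin{array}{ll}
00: & A_0 = x f(x) + y f(y) + \tau \cosh\eta, \\[0.5ex]
11,\, 22: \quad & -(f_+ + \tau), \\[0.5ex]
12,\, 21: & \mp\, i z f_-, \\[0.5ex]
01,\, 10: & \pm\, \gamma \beta \sin\theta\, f_-, \\[0.5ex]
02,\, 20: & i \gamma \sin\theta\, f_-.
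\end{array}
\]
The transverse ones are conveniently combined into the helicity amplitudes
\be
A_{\pm} = (1 \pm z) f(x) + (1 \mp z) f(y) + \tau.
\label{Apm}
\ee
Including a factor $1/4$ for the spin average and $1/2$ for identical bosons, and using
$g_2^4 = 32\, G_F^2 M^4$, the cross section is
\be
\sigma = \frac{G_F^2 \beta}{32\pi} \int_{-1}^1 dz\, S, \qquad
S = |A_0|^2 + |A_+|^2 + |A_-|^2 + 2 \cosh\eta\, (1 - z^2) |f_-|^2.
\label{sigma}
\ee
For $\tau = 0$ the identity $xy - 1 = (1 - z^2) \sinh^2\eta$ brings this to the form
\be
S = |x f(x) + y f(y)|^2 + 4 |f(x)|^2 + 4 |f(y)|^2 + \frac{2(xy - 1)}{1 + \cosh\eta}\, |f_-|^2,
\label{S0}
\ee
in agreement with eqs.\,(13) and (A6)--(A8) of ref.\,\cite{asaka}.

If there are only light neutrinos, $f = m/x$. The integration then requires only $x + y = 2\cosh\eta$,
$\int dz/x = 2\eta/\sinh\eta$ and $\int dz/x^2 = 2$, with the result
\be
\sigma_{light} = \frac{G_F^2 |m|^2}{4\pi}\, \beta \left[ 3 + \frac{2M^2}{s}
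 \left( \frac{2\eta\, (2 + \cosh 2\eta)}{\sinh 2\eta} - 3 \right) \right].
\label{light}
\ee
This replaces eq.\,(7) of ref.\,\cite{holten}, and tends to the value $3G_F^2|m|^2/4\pi$ found in
ref.\,\cite{asaka}. In ref.\,\cite{holten} the two neutrino terms in (\ref{amp}) are merged into
$2 f(x)\, e_1 \cdot e_2$, which is correct only for $t = u$. For longitudinal bosons this gives
$2m \cosh\eta/x$ instead of $A_0 = 2m$, and produces the growth with energy.

\sect{3.\ The lower bound}

\nit
All terms in (\ref{sigma}) are non-negative, and it suffices to keep $|A_+|^2$. The first step is to write
this amplitude as a sum of simple poles in a variable whose physical range is a half-line.

Define $\eta_k$ by
\[
\tanh \eta_k = \frac{\sinh\eta}{\cosh\eta + \mu_k^2/M^2},
\]
and let $\eta_{\Lambda}$ be its value for $\mu_k = \Lambda$. The light neutrinos are counted as a single term
$k = 0$, with $a_0 = m$ and $\eta_0 = \eta$; for the heavy ones $0 < \eta_k \leq \eta_{\Lambda} < \eta$. By
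partial fractions
\[
A_+ = \mbox{constant} + \frac{2}{\sinh\eta} \sum_k \frac{a_k (1 + \tanh\eta_k)}{1 - z^2 \tanh^2 \eta_k}.
\]
Subtracting the angular average of $A_+$ cannot increase $\int |A_+|^2 dz$, and it removes the constant
together with all dependence on $\tau$. In the variable $v = \tan^2\theta = z^{-2} - 1$ the subtracted
amplitude is $(1+v)\, G(v)$, where
\be
G(v) = \frac{2}{\sinh\eta} \sum_k a_k (1 + \tanh\eta_k)
 \left[ \frac{1}{v + 1/\cosh^2\eta_k} - \frac{\eta_k \coth\eta_k}{v + 1} \right].
\label{G}
\ee
Therefore
\be
\int_{-1}^1 dz\, |A_+|^2 \geq \int_0^{\infty} dv\, \sqrt{1+v}\; |G|^2 \geq \int_0^{\infty} dv\, |G|^2.
\label{AG}
\ee
Next put $V = 1 + 2v \cosh^2\eta_{\Lambda}$, and introduce the angle $0 < \alpha < \pi/2$ by
\be
\sin\alpha = \frac{\cosh\eta_{\Lambda}}{\cosh\eta} = \frac{1 + r/\cosh\eta}{\sqrt{1 + 2r\cosh\eta + r^2}},
\qquad r = \frac{\Lambda^2}{M^2}.
\label{alpha}
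\ee
After factoring out the residue of the light pole one finds
\be
G = \frac{4m (1 + \tanh\eta) \cosh^2\eta_{\Lambda}}{\sinh\eta}\; h(V), \qquad
h(V) = \frac{1}{V - \cos 2\alpha} + \sum_n \frac{d_n}{V + w_n}.
\ee
The sum contains the heavy poles and the pole at $v = -1$, and for all of these $w_n \geq 1$. As
$\eta_k \leq \eta$ and $\eta_k \coth\eta_k \leq 1 + \eta$, their residues satisfy
\be
\sum_n |d_n| \leq \frac{D}{|m|} + (1 + \eta) \left( 1 + \frac{D}{|m|} \right) = B - 1, \qquad
B \equiv (2 + \eta) \left( 1 + \frac{D}{|m|} \right).
\label{B}
\ee
Combining (\ref{sigma}) and (\ref{AG}), and using $1 + \coth\eta \geq 2$, gives
\be
\sigma \geq 2 \sigma_*\, \beta \sin^2\alpha \int_1^{\infty} dV\, |h(V)|^2.
\label{sh}
\ee

The second step is to separate the light pole from the others. This is done by the Mehler--Fock transform
\[
\hat{h}(\lambda) = \int_1^{\infty} dV\, {\cal P}_{\lambda}(V)\, h(V), \qquad
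{\cal P}_{\lambda} \equiv P_{-1/2 + i\lambda},
\]
where $P$ is the Legendre function. Three standard properties are needed \cite{dlmf,sneddon}. These are the
Parseval relation
\be
\int_1^{\infty} dV\, |h|^2 = \int_0^{\infty} d\lambda\, \lambda \tanh(\pi\lambda)\, |\hat{h}|^2,
\label{parseval}
\ee
Mehler's integral
\be
\int_1^{\infty} dV\, \frac{{\cal P}_{\lambda}(V)}{V + w} = \frac{\pi\, {\cal P}_{\lambda}(w)}{\cosh\pi\lambda},
\qquad w > -1,
\label{mehler}
\ee
and the representations, for $\xi > 0$ and $0 < \psi < \pi$,
\be
{\cal P}_{\lambda}(\cosh\xi) = \frac{2}{\pi} \int_0^{\xi} \frac{\cos\lambda\phi\; d\phi}{\sqrt{2\cosh\xi - 2\cosh\phi}},
\qquad
{\cal P}_{\lambda}(\cos\psi) = \frac{2}{\pi} \int_0^{\psi} \frac{\cosh\lambda\phi\; d\phi}{\sqrt{2\cos\phi - 2\cos\psi}}.
\label{dirichlet}
\ee
Since $2\cosh\xi - 2\cosh\phi \geq \xi^2 - \phi^2$, the first representation implies
$|{\cal P}_{\lambda}(w)| \leq 1$ for $w \geq 1$. By (\ref{B}) and (\ref{mehler}) the poles $w_n$ together
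contribute at most $2\pi (B-1) e^{-\pi\lambda}$ to $|\hat{h}|$, whatever their number, positions and phases.

For the light pole use the second representation with $\psi = \pi - 2\alpha$, and substitute
$\phi \rightarrow \pi - \phi$:
\[
\frac{\pi\, {\cal P}_{\lambda}(-\cos 2\alpha)}{\cosh\pi\lambda}
 = 2 \int_{2\alpha}^{\pi} \frac{\cosh\lambda(\pi - \phi)}{\cosh\pi\lambda}\,
 \frac{d\phi}{\sqrt{2\cos 2\alpha - 2\cos\phi}}
 \geq 2 \int_{2\alpha}^{\pi} \frac{e^{-\lambda\phi}\, d\phi}{\sqrt{\phi^2 - 4\alpha^2}}.
\]
Extended to infinity the last integral equals $K_0(2\alpha\lambda)$. Because $2\alpha < \pi$, the added part is
at most $K_0(\pi\lambda) \leq e^{-\pi\lambda}/\sqrt{2\lambda}$. It follows that
\be
|\hat{h}(\lambda)| \geq 2 K_0(2\alpha\lambda) - 2\pi B\, e^{-\pi\lambda}, \qquad \lambda \geq 1.
\label{hhat}
\ee
The first term falls off more slowly than the second, which is why no cancellation is possible.

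Finally choose any $L \geq \pi$, and restrict the integral (\ref{parseval}) to $\lambda \geq L/\pi$, where
$\tanh\pi\lambda \geq \tanh L$. The two terms in (\ref{hhat}) have squared norms
\[
4 \int_{L/\pi}^{\infty} d\lambda\, \lambda K_0^2(2\alpha\lambda) = \frac{\Phi(2\alpha L/\pi)}{2\alpha^2},
\qquad
4\pi^2 B^2 \int_{L/\pi}^{\infty} d\lambda\, \lambda\, e^{-2\pi\lambda} = B^2 (1 + 2L)\, e^{-2L}.
\]
The triangle inequality and eq.\,(\ref{sh}) then give the bound
\be
\sigma \geq \frac{G_F^2 |m|^2}{2\pi}\; \beta \tanh L\; \frac{\sin^2\alpha}{\alpha^2}
 \left[ \sqrt{\Phi(2\alpha L/\pi)} - \alpha B \sqrt{2 + 4L}\; e^{-L} \right]_+^2,
\label{bound}
\ee
where $[X]_+ = \max(X,0)$, and $\alpha$ and $B$ are given by (\ref{alpha}) and (\ref{B}). It holds for all
$s > 4M^2$, all $L \geq \pi$, all $\tau$ and all heavy neutrinos obeying (\ref{class}). For large argument
$\Phi(b) \sim (\pi/2)\, e^{-2b}$. As $2\alpha/\pi < 1$, the bracket is positive for sufficiently large $L$.
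Hence $\sigma_{min} > 0$ at every energy above threshold.

\sect{4.\ Saturation of the bound}

\nit
The precise form of eq.\,(\ref{main}) is the following. Keep $M$, $\Lambda$ and $D$ fixed and let
$s \rightarrow \infty$. Allow $0 < |m| \leq D$ to vary in such a way that the quantity $b$ in (\ref{main}) has
a finite limit, also denoted by $b$; fixed $m$ corresponds to $b = 0$. Then
\be
\lim\, \frac{\sigma_{min}}{\sigma_*} = \Phi(b).
\label{limit}
\ee
One half of this follows from (\ref{bound}) with $L = \ln B$. Indeed, by (\ref{alpha})
$\alpha \sim M^2/(\Lambda\sqrt{s})$, so that $2\alpha L/\pi \rightarrow b$ and $\alpha\sqrt{L} \rightarrow 0$,
while the prefactors $\beta$, $\tanh L$ and $\sin^2\alpha/\alpha^2$ tend to unity. Therefore
$\liminf \sigma_{min}/\sigma_* \geq \Phi(b)$.

For the other half a heavy sector reaching this value must be constructed. Take $\tau = 0$ and write
$f = m\chi/x$. In eq.\,(\ref{S0}) the coefficient of $|f_-|^2$ is at most $4\min(x,y)$. Using
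$|X \pm Y|^2 \leq 2|X|^2 + 2|Y|^2$ and the symmetry $z \rightarrow -z$, one gets
\be
\frac{\sigma}{\sigma_*} \leq \frac{1}{4\sinh\eta} \int_{e^{-\eta}}^{e^{\eta}} dx
 \left( \frac{2}{x^2} + \frac{4}{x} + 1 \right) |\chi|^2.
\label{upper}
\ee
For $b = 0$ one neutrino of mass $\Lambda$ with $a_k = -m$ is enough; this is the one-singlet see-saw model
considered in ref.\,\cite{asaka}. It has $\chi = r/(x + r)$, so the first term in (\ref{upper}) contributes at
most 1 and the others are of order $(\ln s)/s$.

For $b > 0$ fix $0 < c < b$ and define, with $q^2 = p^2 - 1$,
\be
E(p) = c \left[ K_1(c) J_0(cq) - q K_0(c) J_1(cq) \right].
\ee
This is an even entire function of $p$, and $E(0) = 1$ by the Wronskian relation of the modified Bessel
functions. For real $q$ Bessel's equation gives
\[
\frac{E(p)}{p^2} = \int_c^{\infty} d\xi\, \xi K_0(\xi) J_0(q\xi),
\]
so that by the Parseval relation for the Hankel transform
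\be
2 \int_1^{\infty} \frac{dp}{p^3}\, E^2(p) = \Phi(c).
\label{EPhi}
\ee
Moreover $|{\rm Im}\, q| \leq |{\rm Im}\, p| + 1$, and the standard bounds on $J_0$ and $J_1$ imply
\be
|E(p)| \leq C (1 + |p|)\, e^{c\, |{\rm Im}\, p|} \quad \mbox{for all $p$}, \qquad
E^2(p) \leq C p \quad \mbox{for real $p \geq 1/2$}.
\label{Eb}
\ee
Here and below $C$ denotes constants independent of $s$ and $m$.

Let $\kappa = e^{\eta/2} \Lambda/M \sim \Lambda\sqrt{s}/M^2$, and choose
\be
\chi = E(\kappa\zeta)\, e^{-\zeta^2}, \qquad -t = \Lambda^2 \sinh^2\zeta.
\ee
With $\zeta$ and $-\zeta$ identified, the strip $|{\rm Im}\,\zeta| < \pi/2$ corresponds to the $t$-plane cut
along $t \geq \Lambda^2$. In this cut plane $\chi$ is analytic, equals 1 at $t = 0$, and decreases faster than
any power of $t$. Cauchy's formula for $m\chi/(-t)$ therefore gives
\be
\frac{f}{M^2} = \frac{m}{-t} + \int_{\Lambda^2}^{\infty} dt'\, \frac{\rho(t')}{t' - t}, \qquad
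m + \int_{\Lambda^2}^{\infty} dt' \rho(t') = 0,
\label{spectral}
\ee
where $2\pi i \rho$ is the discontinuity of $m\chi/(-t)$. On the cut $|{\rm Im}\,\zeta| = \pi/2$, and the first
bound in (\ref{Eb}) implies
\[
\int_{\Lambda^2}^{\infty} dt'\, |\rho(t')| \leq C \kappa\, |m|\, e^{\pi c \kappa/2}.
\]
As $D/|m| = \exp[\pi (b + o(1)) \kappa/2]$ and $c < b$, this tends to zero and is eventually less than $D$.

Now divide the cut into finitely many intervals, and replace each by one neutrino, with $\mu_k^2$ in the
interval and $a_k$ equal to the integral of $\rho$ over it. At given $s$ this approximates $f$ uniformly on the
physical range, as accurately as desired. The resulting neutrinos satisfy (\ref{class}). Their total mixing
$\sum |a_k|/\mu_k$ is small, and by (\ref{spectral}) they even obey the see-saw relation
$m + \sum_{heavy} a_k = 0$.

It remains to evaluate (\ref{upper}), in which $x = r \sinh^2\zeta = e^{-\eta}\kappa^2 \sinh^2\zeta$. On the
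physical range $|\chi|^2 \leq C\kappa\, \zeta\, e^{-2\zeta^2}$ by (\ref{Eb}). The last two terms therefore
contribute at most
\[
\frac{C\kappa}{\sinh\eta} \int_0^{\infty} d\zeta\, \zeta\, e^{-2\zeta^2} \left( 8\coth\zeta + r\sinh 2\zeta \right)
 = {\cal O}(s^{-1/2}).
\]
With $p = \kappa\zeta$ the first term is
\[
\frac{e^{\eta}}{\sinh\eta} \int dp\; \frac{\cosh(p/\kappa)}{\kappa^3 \sinh^3(p/\kappa)}\; e^{-2p^2/\kappa^2} E^2(p),
\]
where the limits of integration tend to 1 and $\infty$. The integrand is bounded by $C/p^2$, so by dominated
convergence and (\ref{EPhi}) this tends to $\Phi(c)$. Letting $c \rightarrow b$ gives
$\limsup \sigma_{min}/\sigma_* \leq \Phi(b)$, which completes the proof of (\ref{limit}).

\sect{5.\ Discussion}

\nit
The result has a simple interpretation. The smallest momentum transfer in the process is
$Me^{-\eta/2} \simeq M^2/\sqrt{s}$, so light-neutrino exchange acts out to impact parameters of order
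$\sqrt{s}/M^2$. An optimally tuned heavy sector can imitate it out to a distance
$(2/\pi\Lambda) \ln (D/|m|)$. The parameter $b$ is the ratio of these distances, and $\Phi(b)$ is the fraction
of the forward peak which is out of reach.

Because $D$ enters only through a logarithm, the bound is effective at collider energies. For
$D/|m| \leq 10^{15}$, which covers $D = 1$ TeV and $|m| \geq 1$ meV, eq.\,(\ref{bound}) with $L = 42$ and
$M = 80.4$ GeV gives the following lower limits on $\sigma/\sigma_*$:
\begin{center}
\begin{tabular}{l|ccc}
 & $\sqrt{s} = 1$ TeV & $3$ TeV & $10$ TeV \\ \hline
$\Lambda = 100$ GeV & 0.039 & 0.40 & 0.82 \\
$\Lambda = 1$ TeV & 0.58 & 0.94 & 0.99
\end{tabular}
\end{center}
The last entry is nearly exact. Without heavy neutrinos the choice $\tau = -2m/\cosh\eta$ cancels $A_0$, and
changes $\int (|A_+|^2 + |A_-|^2)\, dz$ by $-16|m|^2 (2\eta\coth\eta - 1)/\cosh^2\eta < 0$. Thus
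$\sigma_{min} \leq \sigma_{light} - \beta\sigma_*/2$, and for $\sqrt{s} = 10$ TeV and $\Lambda = 1$ TeV
eq.\,(\ref{light}) gives
\[
0.99\, \sigma_* \leq \sigma_{min} \leq 1.001\, \sigma_*.
\]
At this energy, interference with the heavy sector can remove only about one third of the light-neutrino cross
section.

Neutrinoless double-$\beta$ decay behaves very differently. There a heavy neutrino enters with a weight of
about $\langle p^2 \rangle/\mu_k^2$, where $\langle p^2 \rangle \simeq (0.2\ \mbox{GeV})^2$ \cite{asaka}. A single
state of 1 TeV with $a_k \simeq -2.5 \times 10^7\, m$, well within the range (\ref{class}), cancels the decay
amplitude. In the scattering process the rate can vanish only if $m_{ij}$ does. Furthermore, oscillation data
exclude $m_{ee} = m_{\mu\mu} = 0$ for three light Majorana neutrinos \cite{frampton}. Within the class of models
considered, at least one of the processes $ee \rightarrow WW$ and $\mu\mu \rightarrow WW$ must therefore occur.

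There is no conflict with the unitarity argument of refs.\,\cite{belanger,rodejohann}. That argument concerns
the $S$-wave, which was discarded in (\ref{G}). The decrease of the total cross section to zero sets in only
when the light masses matter in the propagator, at $\sqrt{s} \sim M^2/\mu \sim 10^{14}$ GeV for
$\mu = 0.05$ eV.

Nor is the bound an artifact of treating the $W$-bosons as stable. For virtual masses $M_1$ and $M_2$ one has
$-t = M_1 M_2\, x$ with $\cosh\eta = (s - M_1^2 - M_2^2)/2M_1M_2$, and $A_+$ keeps the form (\ref{Apm}). Hence
(\ref{bound}) holds with $M^2 \rightarrow M_1M_2$, also inside $G_F$, and
$\beta \rightarrow 2M_1M_2 \sinh\eta/s$. The rate into two different pairs of massless quarks is an integral of
this cross section over $M_1^2$ and $M_2^2$ with positive Breit--Wigner weights, so the width only averages the
bound.

The result has some limitations. Radiative corrections have not been included. The minimum is known exactly
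only in the limit (\ref{limit}); at finite energy (\ref{bound}) is an inequality. It applies to the total cross
section, and at high energy the guaranteed part lies at $W$-production angles of order $2M^2/s$. Above all, the
guaranteed rate is tiny: $\sigma_* \simeq 2 \times 10^{-20}$ fb for $|m| = 0.05$ eV, and by (\ref{light}) the
light-neutrino rate does not grow with energy. The bound therefore settles a question of principle. An
observable signal would still have to come from heavy particles.

\end{document}
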